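\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The exponent of blurred Van der Waerden type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the colouring, density and fractal problems for
$\epsilon$-approximate copies of a finite pattern are governed by a single
exponent. In every dimension and for almost every $\epsilon<1/2$, it determines
the two extremal functions of R\"odl and Sales up to logarithmic factors. On the
line the exponent is continuous in $\epsilon$ and is attained by a Salem set.
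For $\epsilon<1/2$ this answers a question of Fraser, Shmerkin and Yavicoli.
\end{abstract}
\maketitle

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$, and let $\AP_k$ stand for an arithmetic progression
with $k$ terms. Our starting point is the following result of Van der
Waerden~\cite{vdW}.

\begin{theorem}
For all $k$ and $r$ there is a least integer $N=W(k,r)$ such that each
$r$-colouring of $[N]$ has a monochromatic $\AP_k$.
\end{theorem}

Szemer\'edi~\cite{Sz} proved that the largest size $r_k(N)$ of an $\AP_k$-free
subset of $[N]$ is $o(N)$, and Furstenberg and Katznelson~\cite{FK} extended
this to higher dimensions. Superexponential lower bounds for
$W(k,r)$~\cite{FH,OA1} and quasipolynomial upper bounds for
$r_k(N)/N$~\cite{OA2} have appeared recently, but the order of growth of these
functions is still unknown.

Dumitrescu~\cite{D} and R\"odl and Sales~\cite{RS} studied what happens when a
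small error is allowed. By a \emph{pattern} we mean a finite set
$P\subseteq\RR^m$ of at least three points, any two at distance at least $1$.

\begin{definition}
Let $0<\epsilon<1/2$. Points $(x_p)_{p\in P}$ form an
\emph{$\epsilon$-approximate copy} of $P$ if for some $u\in\RR^m$ and $d>0$ we
have $\|x_p-u-dp\|<\epsilon d$ for all $p\in P$. A set containing no such copy
is \emph{$\epsilon$-free}.
\end{definition}

Let $W_\epsilon(P,r)$ be the least $N$ such that $[N]^m$ is not a union of $r$
sets that are $\epsilon$-free, and let $f_\epsilon(N,P)$ be the largest size of
an $\epsilon$-free subset of $[N]^m$. For $P=\AP_k=\{0,\ldots,k-1\}$, R\"odl
and Sales proved that $W_\epsilon(P,r)$ is $k^r/\epsilon^{r-1}$ up to a factor
$O_r(\log^{O_r(1)}(1/\epsilon))$, provided $\epsilon$ is small and $k$ is large
in terms of $r$ and $\epsilon$. For the cube $P=\{0,\ldots,k-1\}^m$, small
$\epsilon$ and large $N$ they obtained
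\[
N^{m-c_1(\log(1/\epsilon))^{1/\ell-1}}\le f_\epsilon(N,P)\le
N^{m-c_2(\log(1/\epsilon))^{-1}},\qquad \ell=\lceil\log_2k\rceil .
\]
These estimates leave open whether $f_\epsilon$ grows like a fixed power of
$N$, and they do not cover $W_\epsilon$ for many colours. Our first result
treats both points.

\begin{theorem}\label{th:all}
For every pattern $P\subseteq\RR^m$ there is a non-increasing function
$D\colon(0,1/2)\to[0,m)$ with the following properties. If $D$ is continuous at
$\epsilon$, then
\begin{equation}\label{eq:exp}
f_\epsilon(N,P)=N^{D(\epsilon)+o(1)}\qquad\text{and}\qquad
W_\epsilon(P,r)=r^{1/(m-D(\epsilon))+o(1)}
\end{equation}
as $N,r\to\infty$. Moreover, for almost every $\epsilon$,
\[
\frac{N^{D(\epsilon)}}{(\log N)^m}\ll f_\epsilon(N,P)\ll
N^{D(\epsilon)}(\log N)^m
\qquad\text{and}\qquad
W_\epsilon(P,r)=r^{1/(m-D(\epsilon))}(\log r)^{O(1)},
\]
with implied constants depending on $P$ and $\epsilon$.
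\end{theorem}

The main work is to remove the exceptional values of $\epsilon$ when $m=1$.

\begin{theorem}\label{th:line}
If $P\subseteq\RR$, then $D$ is continuous on $(0,1/2)$, so \eqref{eq:exp} holds
for every $\epsilon$. Furthermore $D(\epsilon)\to1$ as $\epsilon\to0$. If $P$
and $\epsilon$ are rational, then
$f_\epsilon(N,P)=N^{D(\epsilon)}e^{O(\sqrt{\log N})}$.
\end{theorem}

Fraser, Saito and Yu~\cite{FSaY} introduced a continuous version of the problem.
Let $d(k,\epsilon)$ be the supremum of the Hausdorff dimensions of subsets of
$\RR$ that are $\epsilon$-free for $\AP_k$. Fraser, Shmerkin and
Yavicoli~\cite{FSY}, and independently Saito~\cite{Sa}, related this quantity to
$r_k$. With $M=\lfloor1/\epsilon\rfloor$, their bounds place $1-d(k,\epsilon)$
between $\frac12+o(1)$ and $1+o(1)$ times $\log(M/r_k(M))/\log M$. In particular
$d(k,\epsilon)\to1$.

The \emph{Fourier dimension} of a Borel set $E\subseteq\RR$ is the supremum of
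those $\sigma\le1$ for which $E$ carries a probability measure with
$|\widehat\mu(\xi)|\ll|\xi|^{-\sigma/2}$. It never exceeds the Hausdorff
dimension, and $E$ is a \emph{Salem set} if the two agree. The paper~\cite{FSY}
ends by asking whether $d(k,\epsilon)$ is also the supremum of the Fourier
dimensions of $\epsilon$-free sets. We show that it is.

\begin{theorem}\label{th:salem}
Let $P\subseteq\RR$ be a pattern and $0<\epsilon<1/2$. Every $\epsilon$-free
subset of $\RR$ has Hausdorff dimension at most $D(\epsilon)$, and there is a
compact $\epsilon$-free Salem set of dimension exactly $D(\epsilon)$.
\end{theorem}

Thus for $P=\AP_k$ we have $D(\epsilon)=d(k,\epsilon)$, and the problems of
\cite{RS} and \cite{FSaY} have the same answer.

These results fall short of the central questions of the area. They do not
improve the bounds on $W(k,r)$ or $r_k(N)$. The exponent is described as a limit
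of finite extremal problems, not in closed form, and the factor $2$ in the
estimate above remains. We also leave open the range $\epsilon\ge1/2$ and the
continuity of $D$ for $m\ge2$.

In Section~\ref{sec:all} we prove Theorem~\ref{th:all} by comparing a
supermultiplicative and a submultiplicative version of $f_\epsilon$.
Section~\ref{sec:line} shows that on the line the two versions differ only
because of finitely many three-point configurations, which a Behrend type
colouring removes at negligible cost. Theorem~\ref{th:salem} is proved in
Section~\ref{sec:salem}.

\section{Proof of Theorem \ref{th:all}}\label{sec:all}

Fix $P$, and put $\Delta=1+\diam P$ and $I_N=\{0,\ldots,N-1\}^m$. We write
$f_\epsilon(N)$ for $f_\epsilon(N,P)$ and work in $I_N$ instead of $[N]^m$.

\subsection{Two auxiliary functions}

Call $A\subseteq\ZZ^m$ \emph{$\epsilon$-robust} if whenever points $a_p\in A$, a
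vector $u\in\RR^m$ and a number $d\ge0$ satisfy
\begin{equation}\label{eq:rob}
\|a_p-u-dp\|\le\epsilon d+2\sqrt m\qquad\text{for all }p\in P,
\end{equation}
the points $a_p$ are all equal. Let $g_\epsilon(N)$ be the largest size of an
$\epsilon$-robust subset of $I_N$. Let $F_\epsilon(N)$ be the largest number of
cells $a+[0,1)^m$, $a\in I_N$, that can be met by one $\epsilon$-free subset of
$\RR^m$. The points of an approximate copy are distinct, so
\[
g_\epsilon(N)\le f_\epsilon(N)\le F_\epsilon(N).
\]
The next lemma uses the digit construction familiar from \cite{FSY,RS}.

\begin{lemma}\label{lem:mult}
$g_\epsilon(MN)\ge g_\epsilon(M)g_\epsilon(N)$ and
$F_\epsilon(MN)\le F_\epsilon(M)F_\epsilon(N)$.
\end{lemma}

\begin{proof}
Let $A\subseteq I_M$ and $B\subseteq I_N$ be robust, and suppose that points
$Na_p+b_p$ with $a_p\in A$, $b_p\in B$ satisfy \eqref{eq:rob}. If $c$ is the
centre of $I_N$, then
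\[
\Big\|a_p-\frac{u-c}N-\frac dNp\Big\|\le
\epsilon\frac dN+\frac{2\sqrt m+(N-1)\sqrt m/2}{N}
\le\epsilon\frac dN+2\sqrt m .
\]
So the $a_p$ coincide. Then the $b_p$ satisfy \eqref{eq:rob} with a translated
$u$, and they coincide too. Hence $\{Na+b\}$ is robust.

Being $\epsilon$-free is preserved by homotheties. An $\epsilon$-free subset of
$[0,MN)^m$ therefore meets at most $F_\epsilon(M)$ grid cells of side $N$, and
at most $F_\epsilon(N)$ unit cells inside each of them.
\end{proof}

Both functions are non-decreasing in $N$. Comparing $N$ with the powers of a
fixed integer, as in Fekete's lemma, we see that the limits
\[
D_0(\epsilon)=\lim_{N\to\infty}\frac{\log g_\epsilon(N)}{\log N},\qquad
D(\epsilon)=\lim_{N\to\infty}\frac{\log F_\epsilon(N)}{\log N}
\]
exist, and that for all $N$
\begin{equation}\label{eq:fekete}
g_\epsilon(N)\le N^{D_0(\epsilon)}\le N^{D(\epsilon)}\le F_\epsilon(N).
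\end{equation}
Clearly $D$ is non-increasing. To see that $D(\epsilon)<m$, translate $P$ into
$[0,\Delta]^m$, put $t=\sqrt m/\epsilon$ and take $N>t\Delta$. A set that meets
each of the cells containing the points $tp$ has an $\epsilon$-approximate copy
of $P$. Thus $F_\epsilon(N)<N^m$, and \eqref{eq:fekete} applies.

\begin{lemma}\label{lem:compare}
If $0<\eta<\epsilon<1/2$ and $K=\lceil8\Delta\sqrt m/\eta\rceil$, then
$F_\epsilon(N)\le K^mg_{\epsilon-\eta}(N)$.
\end{lemma}

\begin{proof}
Let $E$ be $\epsilon$-free and meet $F_\epsilon(N)$ cells. Among the corners
$a\in I_N$ of these cells, let $A$ be a largest class modulo $K\ZZ^m$. Suppose
that points $a_p\in A$, not all equal, satisfy \eqref{eq:rob} with
$\epsilon-\eta$ in place of $\epsilon$. Two of them are at distance at least
$K$, so $K\le\Delta d+4\sqrt m$. This gives $\eta d\ge4\sqrt m$. Choosing
$x_p\in E$ in the cell of $a_p$, we get
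$\|x_p-u-dp\|<(\epsilon-\eta)d+3\sqrt m<\epsilon d$, a contradiction. So $A$ is
$(\epsilon-\eta)$-robust.
\end{proof}

\subsection{The density problem}

By Lemma~\ref{lem:compare} and \eqref{eq:fekete}, all small $\eta>0$ satisfy
\[
K^{-m}N^{D(\epsilon+\eta)}\le g_\epsilon(N)\le f_\epsilon(N)\le
F_\epsilon(N)\le K^mN^{D(\epsilon-\eta)} .
\]
If $D$ is continuous at $\epsilon$, letting $N\to\infty$ and then $\eta\to0$
gives the first half of \eqref{eq:exp}. Being monotone, $D$ has a finite
derivative almost everywhere. At such a point
$D(\epsilon\pm\eta)=D(\epsilon)+O(\eta)$, and $\eta=1/\log N$ gives the stated
bounds on $f_\epsilon(N)$.

\subsection{The colouring problem}

Let $\chi(N)$ be the least number of $\epsilon$-free sets that cover $I_N$. Then
\[
\frac{N^m}{f_\epsilon(N)}\le\chi(N)\le
\Big\lceil\frac{(2N)^m(1+m\log N)}{f_\epsilon(N)}\Big\rceil .
\]
The first inequality is immediate. For the second, translate an extremal set by
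independent uniform vectors from $\{-N+1,\ldots,N-1\}^m$. Each translate covers
a given point with probability at least $f_\epsilon(N)/(2N)^m$. With the stated
number of translates, the expected number of uncovered points is below $1$.

Since $W=W_\epsilon(P,r)$ satisfies $\chi(W-1)\le r<\chi(W)$ and
$D(\epsilon)<m$, both estimates for $W$ follow from those for $f_\epsilon$.
\qed

\section{Proof of Theorem \ref{th:line}}\label{sec:line}

From now on $m=1$ and $P=\{p_0<\cdots<p_{k-1}\}$.

\subsection{A Behrend type colouring}

For rational $\alpha$ the following lemma is Behrend's construction~\cite{B}.
For the general case we use random frequencies, as Green and Wolf~\cite{GW} did
for progressions. When $\alpha$ is transcendental we imitate multiplication by
$\alpha$ with a linear map whose eigenvalues all lie in $(0,1)$.

\begin{lemma}\label{lem:behrend}
Let $0<\alpha<1$ be real and let $H$ be a positive integer. There is a colouring
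of $I_N$ with $N^{o(1)}$ colours and no monochromatic $x,y,z$ such that
\begin{equation}\label{eq:near}
x\ne z\qquad\text{and}\qquad|y-(1-\alpha)x-\alpha z|\le H .
\end{equation}
If $\alpha$ is rational, $e^{O(\sqrt{\log N})}$ colours suffice.
\end{lemma}

\begin{proof}
Fix $R\in\mathbb N$ and let $0<\eta<1/(4H)$. Implied constants may depend on
$\alpha$, $H$ and $R$, but not on $\eta$. Choose $\theta$ uniformly from
$[0,\eta]$. For a real polynomial $Q(t)=\sum q_it^i$ put
\[
\phi_i(x)=\{\theta\alpha^ix\},\qquad\phi_Q(x)=\sum_iq_i\phi_i(x),
\]
where $\{\cdot\}$ denotes the fractional part.

Suppose that $x,y,z$ satisfy \eqref{eq:near} and have the same values of
$\lfloor K\phi_i\rfloor$ for $0\le i\le n$, where $K\ge4$. For $i<n$ the number
\[
\big(\phi_i(y)-\phi_i(x)\big)-\big(\phi_{i+1}(z)-\phi_{i+1}(x)\big)
\]
has absolute value below $1/2$. Modulo $1$ it equals
$\theta\alpha^i(y-x-\alpha(z-x))$, which has absolute value at most $H\eta<1/4$.
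So these two numbers are equal. Hence, if $G(t)=(t-\tau)Q(t)$ is a fixed
polynomial of degree $n$, then
\begin{equation}\label{eq:shift}
\phi_Q(y)=(1-\tau)\phi_Q(x)+\tau\phi_Q(z)+\big(\phi_G(z)-\phi_G(x)\big)+O(\eta).
\end{equation}
We now define a random colouring, bounded functions $\psi_1,\ldots,\psi_R$ and
numbers $\tau_1,\ldots,\tau_R\in(0,1)$.

\smallskip
\underline{Case 1:} $\alpha$ is transcendental. Take $n=R$, $K=4$,
$\tau_s=s/(R+1)$ and $G(t)=\prod_s(t-\tau_s)$. Put
$\psi_s=\phi_{G/(t-\tau_s)}$. The colour of $x$ records
$\lfloor K\phi_i(x)\rfloor$ for $0\le i\le n$, and $\lfloor\phi_G(x)/\eta\rfloor$.

\underline{Case 2:} $\alpha$ is algebraic. Let $G\in\ZZ[t]$ be a minimal
polynomial of $\alpha$, of degree $n$. Let $K$ be four times the sum of the
absolute values of its coefficients. Choose $\theta_1,\ldots,\theta_R$
independently from $[0,\eta]$. Put $\tau_s=\alpha$, and let $\psi_s$ be the
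function $\phi_{G/(t-\alpha)}$ formed with $\theta_s$. The colour records
$\lfloor K\phi_i(x)\rfloor$ for $0\le i\le n$ and every $\theta_s$. If $x$ and
$z$ have the same colour, then $\phi_G(z)-\phi_G(x)$ is an integer, because
$G(\alpha)=0$. Its absolute value is at most $1/4$, so it is zero.

\smallskip
In both cases the colour also records $\lfloor S_1(x)/\eta\rfloor$ and
$\lfloor S_2(x)/\eta\rfloor$, where
\[
S_1=\sum_s(1-\tau_s)\psi_s^2,\qquad S_2=\sum_s\tau_s\psi_s^2 .
\]
Altogether there are $O(\eta^{-3})$ colours. For a monochromatic solution of
\eqref{eq:near}, equation \eqref{eq:shift} gives
$\psi_s(y)=(1-\tau_s)\psi_s(x)+\tau_s\psi_s(z)+O(\eta)$. Therefore
\[
\sum_s\tau_s(1-\tau_s)\big(\psi_s(z)-\psi_s(x)\big)^2
=S_1(x)+S_2(z)-S_1(y)-S_2(y)+O(\eta)=O(\eta),
\]
and so
\begin{equation}\label{eq:small}
|\psi_s(z)-\psi_s(x)|=O(\sqrt\eta)\qquad(1\le s\le R).
\end{equation}

Put $w=z-x$. Each difference $\phi_i(z)-\phi_i(x)$ is the representative of
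$\theta\alpha^iw$ modulo $1$ in $[-1/2,1/2)$. Thus \eqref{eq:small} implies an
event $\mathcal E_w$ that depends only on $w$ and the random frequencies. In
Case 1 the polynomials $G/(t-\tau_s)$ form a basis of the polynomials of degree
below $R$. So $\mathcal E_w$ confines the representatives with $i<R$ to a
parallelepiped of volume $O(\eta^{R/2})$. In Case 2 it confines the
representatives with $i<n$ to a slab of volume $O(\sqrt\eta)$ in
$[-1/2,1/2)^n$, for each of the $R$ independent frequencies.

In both cases $1,\alpha,\ldots,\alpha^{n-1}$ are linearly independent over
$\QQ$. By the Kronecker--Weyl theorem, $(\theta\alpha^iw)_{i<n}$ becomes
equidistributed modulo $1$ as $|w|\to\infty$. Hence
$\Pr(\mathcal E_w)=O(\eta^{R/2})$ whenever $|w|\ge w_0$, for some integer
$w_0=w_0(\alpha,H,R,\eta)$.

Fix $\eta$ so small that this probability is at most $\eta^{R/3}$ and that there
are at most $\eta^{-4}$ colours. Take the product of $J$ independent colourings,
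where $J$ is least with $2N\eta^{RJ/3}<1$. With positive probability no $w$ with
$w_0\le|w|<N$ satisfies $\mathcal E_w$ in all $J$ of them. Recording $x$ modulo
$w_0$ excludes $0<|w|<w_0$. We have used at most $w_0\eta^{-4}(2N)^{12/R}$
colours, and $R$ was arbitrary.

Finally let $\alpha=a/q$ be rational. Recording $x$ modulo $qH+1$ turns
\eqref{eq:near} into the equation $q(y-x)=a(z-x)$. Write the elements of $I_N$
with $n=\lceil\sqrt{\log N}\,\rceil$ digits $x_i$ in base
$b=\lceil N^{1/n}\rceil$. Record all $\lfloor2qx_i/b\rfloor$ and $\sum x_i^2$.
Then $|q(y_i-x_i)-a(z_i-x_i)|<b$, so the equation holds digit by digit. The
three digit vectors lie on one sphere, which forces $x=z$. The number of colours
is $O((2q)^nnb^2)=e^{O(\sqrt{\log N})}$.
\end{proof}

\subsection{Removing the borderline copies}

The next proposition improves Lemma~\ref{lem:compare} by leaving $\epsilon$
unchanged.

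\begin{proposition}\label{prop:margin}
For every $0<\epsilon<1/2$ we have $F_\epsilon(N)\le N^{o(1)}g_\epsilon(N)$. If
$P$ and $\epsilon$ are rational, the factor $N^{o(1)}$ can be replaced by
$e^{O(\sqrt{\log N})}$.
\end{proposition}

\begin{proof}
The $2k$ numbers $p_i\pm\epsilon$ are distinct. For any three of them,
$q_1<q_2<q_3$, apply Lemma~\ref{lem:behrend} with $\alpha=(q_2-q_1)/(q_3-q_1)$
and $H=7$. Take the product of these colourings with the colouring modulo $K$,
where $(1-2\epsilon)(K-4)>4\Delta$.

Let $E$ be $\epsilon$-free and meet $F_\epsilon(N)$ cells. Let $A$ be a largest
colour class among the left endpoints of those cells. It suffices to show that
$A$ is $\epsilon$-robust.

Suppose that $a_0,\ldots,a_{k-1}\in A$ satisfy \eqref{eq:rob} and are not all
equal. Then $K\le\Delta d+4$, and hence
\begin{equation}\label{eq:increase}
a_{i+1}-a_i\ge(1-2\epsilon)d-4>0 .
\end{equation}
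Choose $x_i\in E\cap[a_i,a_i+1)$, and for $(v,e)\in\RR^2$ define
\[
h(v,e)=\max_i\big(|x_i-v-ep_i|-\epsilon e\big)
=\max_{i,\ \sigma=\pm1}\sigma\big(x_i-v-e(p_i+\sigma\epsilon)\big).
\]
A negative value of $h$ would exhibit an $\epsilon$-approximate copy in $E$. On
the other hand $h(u,d)\le3$. Thus $0\le\min h\le3$.

By linear programming duality, $\min h$ equals the maximum of
$\sum\lambda_{i,\sigma}\sigma x_i$ over all $\lambda_{i,\sigma}\ge0$ with
\[
\sum\lambda_{i,\sigma}=1,\qquad\sum\sigma\lambda_{i,\sigma}=0,\qquad
\sum\sigma\lambda_{i,\sigma}(p_i+\sigma\epsilon)=0 .
\]
The maximum is attained at a vertex, where at most three weights are non-zero.
The constraints say that each sign has total weight $1/2$, and that the two
signs give the same weighted mean of the numbers $p_i+\sigma\epsilon$. These
numbers are distinct. So one sign is supported on a single number $q_2$, and the
other on two numbers $q_1<q_2<q_3$ with weights $(1-\alpha)/2$ and $\alpha/2$,
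where $\alpha=(q_2-q_1)/(q_3-q_1)$.

Let $i_1,i_2,i_3$ be the corresponding indices. Then
\[
|x_{i_2}-(1-\alpha)x_{i_1}-\alpha x_{i_3}|=2\min h\le6,
\qquad\text{so}\qquad
|a_{i_2}-(1-\alpha)a_{i_1}-\alpha a_{i_3}|\le7 .
\]
Since $q_1$ and $q_3$ have the same sign, $i_1\ne i_3$, and \eqref{eq:increase}
gives $a_{i_1}\ne a_{i_3}$. This is a monochromatic solution of \eqref{eq:near},
a contradiction.
\end{proof}

Together with \eqref{eq:fekete}, the proposition shows that $D_0=D$. It also
gives the error term claimed for rational $P$ and $\epsilon$.

\subsection{Continuity}

A finite $\epsilon$-robust set remains $\epsilon'$-robust for all $\epsilon'$
close enough to $\epsilon$. Otherwise a single non-constant tuple $(a_i)$ would
satisfy \eqref{eq:rob} along a sequence $\epsilon_n\downarrow\epsilon$. The
corresponding $u$ and $d$ are bounded, because $(1-2\epsilon_n)d\le|a_1-a_0|+4$,
and a limit point gives \eqref{eq:rob} for $\epsilon$. By \eqref{eq:fekete},
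\[
\lim_{\epsilon'\downarrow\epsilon}D(\epsilon')\ge
\frac{\log g_\epsilon(N)}{\log N}\qquad\text{for every }N\ge2 .
\]
The right-hand side tends to $D_0(\epsilon)=D(\epsilon)$, so $D$ is right
continuous.

Next let $\epsilon_n\uparrow\epsilon$ and fix $N$. Take $\epsilon_n$-free sets
with one point in each of $F_{\epsilon_n}(N)$ cells. Along a subsequence the
cells do not change and the points converge. The limit set lies in $[0,N]$ and
meets at least half as many cells. It is $\epsilon$-free, since approximate
copies are defined by strict inequalities. Hence
$N^{\lim D(\epsilon_n)}\le2F_\epsilon(N+1)$. Letting $N\to\infty$ shows that $D$
is left continuous.

It remains to let $\epsilon\to0$. Apply Lemma~\ref{lem:behrend} with
$\alpha=(p_1-p_0)/(p_2-p_0)$ and $H=6$, and refine the colouring modulo an
integer $K>8\Delta+4$. Let $A\subseteq I_N$ be a largest class, so that
$|A|=N^{1-o(1)}$. Take $\epsilon\le1/(N+3)$, and suppose that a non-constant
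tuple in $A$ satisfies \eqref{eq:rob}. Then \eqref{eq:increase} holds, and
$(2-2\epsilon)d\le a_2-a_0+4$ gives $\epsilon d\le1$. Thus $a_0,a_1,a_2$ solve
\eqref{eq:near}, which is impossible. So $A$ is $\epsilon$-robust and
$D(\epsilon)\ge\log|A|/\log N=1-o(1)$. \qed

\section{Proof of Theorem \ref{th:salem}}\label{sec:salem}

\subsection{Upper bound}

After rescaling, a bounded $\epsilon$-free set lies in $[0,1)$. It is then
covered by $F_\epsilon(N)=N^{D(\epsilon)+o(1)}$ intervals of length $1/N$, so
its Hausdorff dimension is at most $D(\epsilon)$. An unbounded set is a
countable union of bounded ones.

\subsection{Lower bound}

We use Shmerkin's random rotations of digit sets~\cite{Sh}, which were also
applied in~\cite{FSY}. What is new is that Proposition~\ref{prop:margin}
supplies digit sets with the optimal exponent. Fix an integer $L$ with
$(1-2\epsilon)(L-6)\ge5\Delta$.

\begin{lemma}\label{lem:rotate}
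If $A\subseteq I_M$ is $\epsilon$-robust, then so is every translate of $A$
modulo $LM$, regarded as a subset of $I_{LM}$.
\end{lemma}

\begin{proof}
If the translate does not wrap around, there is nothing to prove. Otherwise it
consists of two robust pieces, each of diameter less than $M$, at distance more
than $(L-2)M$. A non-constant tuple satisfying \eqref{eq:rob} must meet both
pieces, so $\Delta d+4\ge(L-2)M$. Then
$a_{i+1}-a_i\ge(1-2\epsilon)d-4\ge M$ for all $i$. This puts $a_0,a_1,a_2$ in
three different pieces, which is impossible.
\end{proof}

For $j\ge1$ let $A_j\subseteq I_{j+1}$ be $\epsilon$-robust of size
$g_\epsilon(j+1)$. Put
\[
b_j=L(j+1),\qquad\delta_j=(b_1\cdots b_j)^{-1},\qquad T_j=|A_1|\cdots|A_j|,
\]
with $\delta_0=T_0=1$. Since $D_0=D$ and $\log b_{j+1}=o(\log(1/\delta_j))$,
\begin{equation}\label{eq:count}
T_j=\delta_{j+1}^{-D(\epsilon)+o(1)} .
\end{equation}
Start from $[0,1]$. At step $j$, cut each surviving interval into $b_j$ equal
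closed intervals. Keep those indexed by a uniformly random translate of $A_j$
modulo $b_j$, using independent translates for different intervals. Let $E_j$ be
the union of the $T_j$ surviving intervals, and put $E=\bigcap_jE_j$.

The set $E$ is always $\epsilon$-free. Indeed, suppose that $x_0,\ldots,x_{k-1}$
form an approximate copy in $E$. For each $x_i$ fix a nested sequence of
surviving intervals that contain it, and consider the first step at which these
sequences are not all the same. Rescale so that the intervals of this step have
length $1$. Their indices then form a non-constant tuple satisfying
\eqref{eq:rob} inside one translate of $A_j$, contrary to
Lemma~\ref{lem:rotate}.

Let $\mu_j$ be the normalised Lebesgue measure on $E_j$. Let $\mu$ be a weak
limit point of $(\mu_j)$, so that $\mu$ is a probability measure on $E$. We
estimate $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$ by the standard
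martingale argument (see \cite{LP,Sh}).

Condition on the first $j$ steps. Then $\widehat\mu_{j+1}(\xi)$ is an average of
$T_j$ independent random variables, one for each surviving interval. Each is
bounded in absolute value by
\[
\rho_j(\xi)=\min\{1,(|\xi|\delta_{j+1})^{-1}\}.
\]
All children of an interval are equally likely to survive, so the mean of this
average is $\widehat\mu_j(\xi)$. Hoeffding's inequality, applied to the real and
imaginary parts, gives
\[
\Pr\Big(|\widehat\mu_{j+1}(\xi)-\widehat\mu_j(\xi)|>
\lambda\rho_j(\xi)T_j^{-1/2}\Big)\le4e^{-\lambda^2/4}.
\]
Take $\lambda=C\sqrt{\log((j+2)(|\xi|+2))}$ with $C$ a large absolute constant.
The sum of these probabilities over all $j\ge0$ and all non-zero
$\xi\in\frac14\ZZ$ is less than $1$. Fix an outcome in which none of the events
occurs.

Let $0<\sigma<\sigma'<D(\epsilon)$; if $D(\epsilon)=0$ there is nothing to
prove. By \eqref{eq:count} and $\delta_j\le2^{-j}$, we have
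$T_j^{-1/2}\sqrt{\log(j+2)}\ll\delta_{j+1}^{\sigma'/2}$. So for non-zero
$\xi\in\frac14\ZZ$,
\[
|\widehat\mu(\xi)|\ll\frac1{|\xi|}+\sqrt{\log(|\xi|+2)}\,
\sum_{j\ge0}\delta_{j+1}^{\sigma'/2}\rho_j(\xi)\ll|\xi|^{-\sigma/2}.
\]
In the last step the sum was split at $\delta_{j+1}=1/|\xi|$ into two parts,
each dominated by a geometric series of size $O(|\xi|^{-\sigma'/2})$.

To pass to all real $\xi$, take a smooth function $\psi$ supported in $(-1,2)$
and equal to $1$ on $[0,1]$. Expanding $\psi(x)e^{-2\pi i\xi x}$ in a Fourier
series of period $4$ gives
\[
\widehat\mu(\xi)=\frac14\sum_{n\in\ZZ}\widehat\psi(\xi-n/4)\,\widehat\mu(n/4).
\]
As $\widehat\psi$ decays rapidly, $|\widehat\mu(\xi)|\ll|\xi|^{-\sigma/2}$ for
all $\xi\ne0$. Therefore $E$ has Fourier dimension at least $D(\epsilon)$. By
the upper bound, it is a Salem set of dimension $D(\epsilon)$. \qed

\end{document}
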